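\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Polyharmonic heat equations with bounded potentials and the optimal cost of fast controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of null controllability in small time $T$ for $\partial_t+(-\Delta)^m-V$ on a smooth bounded domain of $\R^N$, $N\ge2$, where $V$ is a bounded potential depending on space and time. For $m=2$ we prove that the logarithm of the worst cost has exact order $(T^{-1}\log T^{-1})^{1/3}$. This improves the known bound $T^{-1/2}$ and shows that the order $T^{-1/3}$ of the unperturbed equation cannot be reached. For $m\ge3$ the optimal power of $1/T$ is $2/(3m)$, which is larger than the power $1/(2m-1)$ known for analytic coefficients. The upper bounds follow from exponentially weighted Rellich inequalities and hold for all coercive self-adjoint boundary conditions. The lower bounds are realised by potentials which are real, smooth and arbitrarily small.
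\end{abstract}

\section{Introduction}

This article deals with the small-time observability of the higher order parabolic equation
\begin{equation}\label{eq}
\partial_tu+Au=V(x,t)u\qquad\text{in }\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^N$ is a bounded connected open set with $C^\infty$ boundary, $A$ is a realisation of $(-\Delta)^m$ in $L^2(\Omega)$ and $V$ is bounded. Given a nonempty open set $\omega\subset\Omega$, we denote by $K(T,V)$ the smallest constant such that all solutions satisfy
\[
\|u(T)\|_{L^2(\Omega)}\le K(T,V)\,\|u\|_{L^2(\omega\times(0,T))}.
\]
By duality, $K(T,V)$ is the cost of driving the adjoint equation to rest in time $T$ with an $L^2$ control supported in $\omega$. The problem is to find how fast it blows up as $T\to0$.

For the heat equation the answer is classical. Null controllability is due to Lebeau and Robbiano \cite{LR} and to Fursikov and Imanuvilov \cite{FI}. One has $K(T,V)\le e^{C/T}$ for every bounded $V$, cf.\ \cite{FZ}, and this order is attained already for $V=0$, cf.\ \cite{Mi04}. Thus a bounded potential has no effect on the order of the cost.

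For $m\ge2$, scaling suggests the cost $\exp(CT^{-1/(2m-1)})$. Escauriaza, Montaner and Zhang \cite{EMZ} prove this bound under Dirichlet conditions when the domain and the coefficients are analytic. For $m=2$ and $V=0$ it also holds on smooth domains. This follows, through \cite{Mi10}, from the spectral inequality of Le Rousseau and Robbiano \cite{LRR} for the clamped bi-Laplacian; see \cite{ZR} for other boundary conditions. Time dependent bounded potentials have been treated by global Carleman estimates. For $m=2$ and $N\ge2$ these were obtained by Guerrero and Kassab \cite{GK}, see also \cite{Ka,YL}. The weights in \cite{GK} are singular like $(t(T-t))^{-1/2}$ and lead to the cost $\exp(CT^{-1/2})$. To our knowledge this is the best bound available, and the correct order between $T^{-1/3}$ and $T^{-1/2}$ has remained open.

We show that neither of the two is correct. On the boundary conditions we only require

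\medskip\noindent
\textbf{Hypothesis} $(H1)$
\begin{itemize}
\item[(i)] $m\ge2$, and $A$ is a self-adjoint extension of $((-\Delta)^m,C_c^\infty(\Omega))$;
\item[(ii)] $D(A)\subset H^m(\Omega)$, and there are $c_0>0$, $c_1\ge0$ such that $\langle Au,u\rangle\ge c_0\|u\|_{H^m}^2-c_1\|u\|_{L^2}^2$ for all $u\in D(A)$.
\end{itemize}
For $0<T\le1$ set
\begin{equation}\label{Theta}
\Theta_2(T)=\Big(\frac1T\log\frac eT\Big)^{1/3},\qquad \Theta_m(T)=T^{-\frac2{3m}}\quad(m\ge3).
\end{equation}
Under $(H1)$ we prove that
\[
K(T,V)\le\exp\Big(C\,\Theta_m(T)+C\|V\|_\infty^{\frac{2}{3m}}+T\|V\|_\infty\Big).
\]
The main tool is a Rellich inequality with exponential weight, that is, an elliptic Carleman estimate, for $A+z$ with $z$ complex. As in \cite{LRR}, we factorise the operator into second order ones. The factors separate when $|z|$ grows, and the estimate improves accordingly. We keep track of this gain and choose a time weight which uses all of it. The rate $\Theta_m$ then comes from the integral of $(1+p)^{-2+2/m}$, which diverges logarithmically for $m=2$ and converges for $m\ge3$.

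The second part of the paper shows that the loss with respect to $T^{-1/(2m-1)}$ really occurs. Assume further

\medskip\noindent
\textbf{Hypothesis} $(H2)$\quad $N\ge2$ and $\Omega\setminus\overline\omega\neq\emptyset$.

\medskip\noindent
For every small $T$ we construct a smooth real potential, as small as we wish in any fixed $C^k$ norm, such that
\[
K(T,V)\ge e^{c\,\Theta_2(T)}\quad\text{if }m=2,\qquad K(T,V)\ge e^{T^{-\nu}}\quad\text{if }m\ge3,
\]
where $\nu<2/(3m)$ is arbitrary. Hence for $m=2$ we obtain the exact order of the logarithm of the cost. For $m\ge3$ we obtain the exact exponent, but we do not exclude a logarithmic improvement of the upper bound.

The closest earlier lower bound is due to Duyckaerts, Zhang and Zuazua \cite{DZZ}. They use stationary solutions of the type found by Meshkov \cite{Me} to show that the dependence on \emph{large} potentials is optimal for second order systems. Our potentials are small and scalar, and for $m=2$ the logarithm comes from the time dependence of the solution. We superpose wave packets of the kind introduced by H\"ormander \cite{Ho60}. Adding approximate solutions and correcting the sum near its zeros is the usual scheme of non-uniqueness constructions, cf.\ \cite{Al,Ho75}. Here the zeros are handled by a random choice of the coefficients and an explicit algebraic correction, which also keeps the potential real.

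We proceed as follows. Section \ref{s2} collects two local estimates for $A+z$. The weighted Rellich inequalities are proved in Section \ref{s3} and are turned into observability estimates in Section \ref{s4}. Section \ref{s5} contains the construction of the potentials. In Section \ref{s6} we state the resulting sharp theorem for the bi-Laplacian and give examples of admissible boundary conditions.

\section{The polyharmonic heat equation}\label{s2}

We assume $(H1)$ throughout. Functions are complex valued unless otherwise stated. We write $\|\cdot\|_E$ for the norm of $L^2(E)$ and omit $E$ when it is the whole domain.

By $(H1)(i)$, $Au=(-\Delta)^mu$ in the sense of distributions, $D(A)\subset H^{2m}_{\rm loc}(\Omega)$, and every compactly supported function of $H^{2m}(\Omega)$ belongs to $D(A)$. In particular, $\rho u=u-(1-\rho)u\in D(A)$ whenever $u\in D(A)$ and $\rho$ is smooth and equal to $1$ near $\partial\Omega$.

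Solutions of \eqref{eq} are mild solutions in $C([0,T];L^2(\Omega))$. Since $A$ is self-adjoint and bounded below, they belong to $H^1(a,T;L^2(\Omega))\cap L^2(a,T;D(A))$ for every $a>0$, and
\begin{equation}\label{energy}
\|u(t)\|\le e^{(\|V\|_\infty+c_1)(t-s)}\|u(s)\|,\qquad s\le t.
\end{equation}

Fix two balls $B_0\Subset B_1\Subset\omega$. By the lemma of Fursikov and Imanuvilov \cite[Lemma 1.1]{FI}, see \cite[Lemma 2.68]{Co} for the smooth version, there is $\eta\in C^\infty(\overline\Omega)$ such that
\[
0<\eta\le1\ \text{ in }\Omega,\qquad\eta=0\ \text{ on }\partial\Omega,\qquad\nabla\eta\ne0\ \text{ on }\overline\Omega\setminus B_0 .
\]
The function $\eta$ is comparable to the distance from $\partial\Omega$. We put $\Omega(a,b)=\{x\in\Omega:a<\eta(x)<b\}$.

The first lemma is the standard interior estimate. We need it to be uniform in $z$.

\begin{lemma}\label{interior}
Let $\kappa>0$, $0<d\le1$ and $\Re z\ge-d^{-2m}$. Let $E\subset E'\subset\Omega$ be open sets with ${\rm dist}(E,\R^N\setminus E')\ge\kappa d$. Then
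\[
\sum_{k=0}^{2m}d^k\|\nabla^ku\|_E\le C\big(\|u\|_{E'}+d^{2m}\|(A+z)u\|_{E'}\big),\qquad u\in D(A),
\]
where $C$ depends only on $N$, $m$ and $\kappa$.
\end{lemma}
\begin{proof}
The statement is local, so by scaling we may take $d=1$. Since $|\xi|^{2m}\le\big||\xi|^{2m}+z\big|+1$, Plancherel's theorem gives $\|f\|_{H^{2m}(\R^N)}\le C(\|((-\Delta)^m+z)f\|+\|f\|)$ with $C$ independent of $z$. Commutators with cut-off functions do not involve $z$. Hence, by interpolation, for concentric balls $B\Subset B'\Subset\Omega$ with radii $r<r'$ in $[\kappa/4,\kappa/2]$,
\[
\|u\|_{H^{2m}(B)}\le\tfrac12\|u\|_{H^{2m}(B')}+C(r'-r)^{-2m}\|u\|_{B'}+C\|((-\Delta)^m+z)u\|_{B'} .
\]
The usual iteration over the radii removes the first term on the right. We conclude by covering $E$ with balls of radius $\kappa/4$, centred in $E$, whose doubles have bounded overlap.
\end{proof}

Apart from well-posedness, the boundary conditions enter our proofs only through the next lemma.

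\begin{lemma}\label{layer}
There are $\delta,d_0\in(0,1]$ and $C>0$ such that, for $0<d\le d_0$ and $\Re z\ge-\delta d^{-2m}$,
\[
\|u\|_{\Omega(0,3d)}\le C\big(\|u\|_{\Omega(4d,7d)}+d^{2m}\|(A+z)u\|_{\Omega(0,7d)}\big),\qquad u\in D(A).
\]
\end{lemma}
\begin{proof}
Let $\rho$ be a fixed smooth function of $\eta/d$, equal to $1$ for $\eta\le5d$ and to $0$ for $\eta\ge6d$. Then $w=\rho u$ belongs to $D(A)$ and vanishes at distance larger than $Cd$ from $\partial\Omega$. Applying $m$ times Poincar\'e's inequality along the normals, we get $\|w\|\le Cd^m\|w\|_{H^m}$. By $(H1)(ii)$, if $\delta$ and $d_0$ are small,
\[
\Re\langle(A+z)w,w\rangle\ge c\,d^{-2m}\|w\|^2 .
\]
Therefore $\|w\|\le Cd^{2m}(\|\rho(A+z)u\|+\|[(-\Delta)^m,\rho]u\|)$. The commutator is estimated by Lemma \ref{interior} with $E=\Omega(5d,6d)$ and $E'=\Omega(4d,7d)$.
\end{proof}

Reducing $d_0$, we may assume that $\Omega(0,7d_0)\cap B_1=\emptyset$.

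\section{Weighted Rellich inequalities}\label{s3}

The weight depends on three large parameters, chosen in the order $\lambda$, $R$, $\tau$. We set $d=R/\tau$ and always assume $d\le d_0$. Define $g$ on $[0,1]$ by $g(0)=0$ and
\[
g'(s)=\tau\Big(e^{\lambda s}+\frac s{d+s}\Big),\qquad\text{so that}\qquad g''(s)=\tau\lambda e^{\lambda s}+\frac R{(d+s)^2}.
\]
The first term is the usual convexification. The second one adds convexity in a boundary layer of width $d$, and will allow us to use Lemma \ref{layer}. We put
\[
\varphi=g(\eta),\qquad W=\tau\,g''(\eta)^{1/2}.
\]
Note that $0\le\varphi\le2e^\lambda\tau$ and $W\ge\tau^{3/2}$.

\subsection{Compactly supported functions}

\begin{lemma}\label{second}
There are $\lambda$, $R_0$ and $C$ with the following property. Let $R\ge R_0$, $k\in\{0,\dots,m-1\}$, and let $\zeta\in\C$ satisfy
\begin{equation}\label{sector}
\Re\zeta\le\cot\Big(\frac\pi{3m}\Big)|\Im\zeta|+2d^{-2}.
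\end{equation}
Then every $f\in H^2(\Omega)$ with compact support in $\Omega\setminus\overline{B_0}$ satisfies
\[
\|W^{k+1}e^\varphi f\|\le C\|W^ke^\varphi(\Delta+\zeta)f\| .
\]
\end{lemma}
\begin{proof}
In this proof $c$ and $C$ do not depend on $\lambda,R,\tau$, while $C_\lambda$ may depend on $\lambda$. We include the factor $W^k$ in the exponential by setting $\gamma=g+\frac k2\log g''$ and $\psi=\gamma(\eta)$. Thus $e^\psi=\tau^{-k}W^ke^\varphi$. From the formula for $g''$,
\[
\frac R{(d+s)^2}\le g''\le C_\lambda\frac{\tau^2}R,\qquad|g^{(j)}|\le C_\lambda(d+s)^{2-j}g''\quad(2\le j\le6).
\]
Hence $|(\log g'')^{(j)}|\le C_\lambda(d+s)^{-j}$ for $1\le j\le4$. If $R$ is large in terms of $\lambda$, it follows that
\begin{equation}\label{gamma}
\tfrac12\tau e^{\lambda s}\le\gamma'\le3\tau e^{\lambda s},\qquad\tfrac12g''\le\gamma''\le2g'',\qquad|\gamma^{(j)}|\le C_\lambda\Big(\frac\tau R\Big)^{j-2}\gamma''\quad(j=3,4).
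\end{equation}
In particular $\gamma''\ge\lambda\gamma'/6$. From now on the derivatives of $\gamma$ are evaluated at $\eta(x)$.

We may assume that $f$ is smooth. Let $v=e^\psi f$. Then $e^\psi(\Delta+\zeta)f=L_1v+L_2v$, where
\[
L_1=\Delta+|\nabla\psi|^2+\Re\zeta,\qquad L_2=-2\nabla\psi\cdot\nabla-\Delta\psi+i\Im\zeta
\]
are symmetric and skew-symmetric, respectively. Integration by parts gives
\[
\|L_1v+L_2v\|^2=\|L_1v\|^2+\|L_2v\|^2+\int\Big(4D^2\psi\nabla v\cdot\nabla\overline v+\big(4D^2\psi\nabla\psi\cdot\nabla\psi-\Delta^2\psi\big)|v|^2\Big).
\]
Set
\[
I=\int\gamma'|\nabla v|^2,\qquad Y=\int\gamma'^3|v|^2,\qquad Z=\int\gamma''\gamma'^2|v|^2 .
\]
We have $D^2\psi=\gamma''\nabla\eta\otimes\nabla\eta+\gamma'D^2\eta$, and $|\nabla\eta|\ge c$ on the support of $v$. Moreover $|\Delta^2\psi|\le C_\lambda R^{-2}\gamma''\gamma'^2$ by \eqref{gamma}. Thus
\begin{equation}\label{comm}
\|L_1v+L_2v\|^2\ge\|L_1v\|^2+\|L_2v\|^2+(c-C_\lambda R^{-2})Z-CY-CI .
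\end{equation}
To estimate $I$, we compute $\Re\langle L_1v,\gamma'v\rangle$ and $\Im\langle L_2v,\gamma'v\rangle$ and obtain
\begin{align*}
I&=-\Re\langle L_1v,\gamma'v\rangle+\int\Big(\gamma'|\nabla\psi|^2+\gamma'\Re\zeta+\tfrac12\Delta(\gamma'(\eta))\Big)|v|^2,\\
|\Im\zeta|\int\gamma'|v|^2&\le\|L_2v\|\|\gamma'v\|+CI^{1/2}Y^{1/2}.
\end{align*}
Here $|\Delta(\gamma'(\eta))|\le C_\lambda R^{-2}\tau^3\le\gamma'^3$ for large $R$, and $d^{-2}\le4\gamma'^2$. So \eqref{sector} yields
\[
I\le C(\|L_1v\|+\|L_2v\|)\|\gamma'v\|+CY .
\]
Since $\|\gamma'v\|^2\le2Y$ and $Y\le6Z/\lambda$, we infer from \eqref{comm} and Young's inequality that
\[
\|L_1v+L_2v\|^2\ge(c-C_\lambda R^{-2}-C\lambda^{-1})Z .
\]
We choose first $\lambda$ and then $R_0$ so that the bracket exceeds $c/2$. As $\gamma''\gamma'^2\ge W^2/8$, the lemma follows.
\end{proof}

From now on $\lambda$ is fixed.

\begin{proposition}\label{rellich}
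Let $R\ge R_0$ and $\Re z\ge-d^{-2m}$. Every $f\in H^{2m}(\Omega)$ with compact support in $\Omega\setminus\overline{B_0}$ satisfies
\[
\|W^me^\varphi f\|+|z|^{1-\frac1m}\|We^\varphi f\|\le C\|e^\varphi((-\Delta)^m+z)f\|,
\]
where $C$ is independent of $R$, $\tau$ and $z$.
\end{proposition}
\begin{proof}
Write $(-\Delta)^m+z=\prod_{j=1}^m(-\Delta-\zeta_j)$, where the $\zeta_j$ are the $m$-th roots of $-z$. If $|z|\le2d^{-2m}$, then $|\zeta_j|\le2d^{-2}$. Otherwise $|\arg(-z)|\ge\pi/3$, and so $|\arg\zeta_j|\ge\pi/(3m)$. In both cases \eqref{sector} holds. The first term is estimated by applying Lemma \ref{second} successively with $k=m-1,\dots,0$.

For $z\ne0$ let $f_j=\prod_{l\ne j}(-\Delta-\zeta_l)f$. Lagrange's interpolation formula gives
\[
f=\sum_{j=1}^m\frac{f_j}{m\zeta_j^{m-1}},
\]
and $\|We^\varphi f_j\|\le C\|e^\varphi((-\Delta)^m+z)f\|$ by Lemma \ref{second} with $k=0$. This bounds the second term.
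\end{proof}

\subsection{Functions in the domain of $A$}

The gain in Proposition \ref{rellich} is described by the function
\[
G(p)=\Lambda\Big(1+\frac{|p|}\Lambda\Big)^{1-\frac1m},\qquad\Lambda=\tau^{3m/2},\quad p\in\R .
\]

\begin{theorem}\label{global}
There are $R,\tau_*,C>0$ and $\delta_0\in(0,1]$ such that, for $\tau\ge\tau_*$, $|\Re z|\le\delta_0\tau^{2m}$, $u\in D(A)$ and $F=(A+z)u$,
\[
G(\Re z)\|e^\varphi u\|\le C\|e^\varphi F\|+e^{C\tau}\big(\|u\|_\omega+\|F\|_\omega\big).
\]
\end{theorem}
\begin{proof}
Let $R\ge R_0$ and $\delta_0=\delta R^{-2m}$, so that $|\Re z|\le\delta d^{-2m}$. Constants depending on $R$ are denoted by $C_R$. Take a smooth function $0\le\chi\le1$ which vanishes on $\Omega(0,d)$ and near $\overline{B_0}$ and equals $1$ outside $\Omega(0,2d)\cup B_1$. We choose it as a fixed function of $\eta/d$ near $\partial\Omega$ and independent of $d$ in $B_1$. Set
\[
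X=\|W^me^\varphi\chi u\|+|z|^{1-\frac1m}\|We^\varphi\chi u\|,\qquad Y=d^{-2m}e^{g(3d)}\|u\|_{\Omega(0,3d)} .
\]
We apply Proposition \ref{rellich} to $\chi u$. The commutator $[(-\Delta)^m,\chi]u$ is estimated by Lemma \ref{interior} for the pairs $\Omega(d,2d)\subset\Omega(0,3d)$ and $B_1\subset\omega$. Since $\varphi\ge0$ and $g(3d)\le CR$, we get
\begin{equation}\label{X}
X\le CY+C_R\|e^\varphi F\|+e^{C\tau}(\|u\|_\omega+\|F\|_\omega).
\end{equation}
On $\Omega(4d,7d)$ we have $\chi=1$, $\varphi\ge g(3d)+R$ and $W^2\ge\tau^2R(8d)^{-2}\ge d^{-4}/64$. Thus Lemma \ref{layer} gives
\begin{equation}\label{Y}
Y\le Ce^{-R}X+C_R\|e^\varphi F\| .
\end{equation}
The constants $C$ do not depend on $R$. We can therefore fix $R$ so large that \eqref{X} and \eqref{Y} bound $X+Y$ by the right-hand side of the asserted inequality.

Since $W\ge\tau^{3/2}$, we have $G(\Re z)\|e^\varphi\chi u\|\le X$. Moreover $G(\Re z)\le2\tau^{2m}=2R^{2m}d^{-2m}$, whence
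\[
G(\Re z)\|e^\varphi(1-\chi)u\|\le C_RY+e^{C\tau}\|u\|_\omega .
\]
Adding the last two estimates completes the proof.
\end{proof}

\section{Observability in small time}\label{s4}

By a Fourier transform in time, Theorem \ref{global} gives parabolic estimates for weights which are affine in $t$. This use of resolvent bounds goes back to Agmon and Nirenberg \cite{AN}. A slope $p$ yields the gain $G(p)$, which permits localisation to time intervals of length about $1/G(p)$. We let the slope change as fast as this allows.

Let $\tau\ge\tau_*$, $p_*=\delta_0\tau^{2m}$ and $0<\varepsilon\le1/8$. Let $h\in C^{1,1}(\R)$ be the even convex function such that $h(0)=h'(0)=0$,
\[
h''=\varepsilon^2G(h')^2\qquad\text{as long as }|h'|<p_*,
\]
and $h$ is affine afterwards. The slope $p_*$ is reached at the time
\begin{equation}\label{tstar}
t_*=\frac1{\varepsilon^2\Lambda}\int_0^{p_*/\Lambda}\frac{dp}{(1+p)^{2-2/m}}\le\frac C{\varepsilon^2}
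\begin{cases}\tau^{-3}\log(1+\tau),&m=2,\\ \tau^{-3m/2},&m\ge3.\end{cases}
\end{equation}

\begin{proposition}\label{carleman}
There are $\varepsilon$ and $C$, independent of $\tau\ge\tau_*$, with the following property. If $w\in H^1(\R;L^2(\Omega))\cap L^2(\R;D(A))$ has compact support in time and $F=\partial_tw+Aw$, then
\[
\Lambda\|e^{\varphi-h}w\|_{\Omega\times\R}\le C\|e^{\varphi-h}F\|_{\Omega\times\R}+e^{C\tau}\big(\|w\|_{\omega\times\R}+\|F\|_{\omega\times\R}\big).
\]
\end{proposition}
\begin{proof}
Put $\ell(t)=1/(\varepsilon G(h'(t)))$. Since $|G'|\le1$, the function $\ell$ is $\varepsilon$-Lipschitz, and $0\le h''\le\ell^{-2}$. Therefore, if $|t-s|\le2\ell(s)$,
\begin{equation}\label{slow}
\tfrac34\le\frac{\ell(t)}{\ell(s)}\le\tfrac54,\qquad0\le h(t)-h(s)-h'(s)(t-s)\le4 .
\end{equation}
Fix $\theta\in C_c^\infty(-2,2)$ with $\theta=1$ on $[-1,1]$, and let $\theta_s(t)=\theta((t-s)/\ell(s))$. The function $w_s=e^{-h(s)-h'(s)(t-s)}\theta_sw$ satisfies
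\[
(\partial_t+h'(s)+A)w_s=e^{-h(s)-h'(s)(t-s)}(\theta_sF+\theta_s'w),\qquad|\theta_s'|\le C\varepsilon G(h'(s)).
\]
We apply Theorem \ref{global} to its Fourier transform in $t$, with $z=h'(s)+i\sigma$, $\sigma\in\R$. Recall that $h\ge0$ and $G(h')\le2\tau^{2m}$. By Plancherel's theorem and \eqref{slow},
\begin{equation}\label{local}
\int_{|t-s|\le\ell(s)}Y(t)\,dt\le C\int_{|t-s|\le2\ell(s)}\big(\varepsilon^2Y(t)+Z(t)\big)\,dt,
\end{equation}
where $C$ does not depend on $\varepsilon$ and
\begin{align*}
Y(t)&=G(h'(t))^2\|e^{\varphi-h(t)}w(t)\|^2,\\
Z(t)&=\|e^{\varphi-h(t)}F(t)\|^2+e^{C\tau}\big(\|w(t)\|_\omega^2+\|F(t)\|_\omega^2\big).
\end{align*}
For fixed $t$, the sets $\{s:|t-s|\le\ell(s)\}$ and $\{s:|t-s|\le2\ell(s)\}$ have measure between two positive absolute constants with respect to $ds/\ell(s)$, because $\ell$ is $\frac18$-Lipschitz. Integrating \eqref{local} against this measure, we find $\int Y\le C\int(\varepsilon^2Y+Z)$. It remains to choose $\varepsilon$ small and to use $G\ge\Lambda$.
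\end{proof}

We can now prove the upper bound, with $\Theta_m$ as in \eqref{Theta}.

\begin{theorem}\label{upper}
Assume $(H1)$. There is $C>0$ such that, for $0<T\le1$ and $V\in L^\infty(\Omega\times(0,T))$ with $\|V\|_\infty\le M$,
\[
K(T,V)\le\exp\Big(C\,\Theta_m(T)+CM^{\frac2{3m}}+TM\Big).
\]
\end{theorem}
\begin{proof}
We replace the solution $u$ by $e^{-(M+c_1)t}u$. This costs a factor $e^{(M+c_1)T}$ in the final estimate. By \eqref{energy}, $\|u(t)\|$ is now nonincreasing, and the new potential, still called $V$, is bounded by $2M+c_1$.

Let $0<a<b\le T$, $L=b-a$ and
\[
\tau=C_0\big(\Theta_m(L)+M^{\frac2{3m}}\big).
\]
By \eqref{Theta} and \eqref{tstar}, if $C_0$ is large, independently of $L$ and $M$, then
\begin{equation}\label{choice}
\tau\ge\tau_*,\qquad t_*\le L/8,\qquad\tau^{2m-1}L\ge\Lambda L\ge C_0\ge4,\qquad\Lambda\ge C_0\max\{1,M\}.
\end{equation}
Translate time so that $(a,b)$ is centred at $0$. Take $\theta\in C_c^\infty(a,b)$ with $0\le\theta\le1$, $\theta=1$ on $[-L/4,L/4]$ and $|\theta'|\le C/L$. We apply Proposition \ref{carleman} to $w=\theta u$, for which $F=Vw+\theta'u$. For large $C_0$ the term $\|e^{\varphi-h}Vw\|$ is absorbed by the left-hand side.

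On the support of $\theta'$ we have $h\ge p_*(L/4-t_*)\ge p_*L/8$. For $|t|\le1/\Lambda$ we have $\theta=1$, and $h\le4$ by \eqref{slow} with $s=0$. Since $0\le\varphi\le C\tau$, and $M$ and $1/L$ are at most $\tau^{3m/2}$, the monotonicity of $\|u(t)\|$ gives
\[
e^{-C_1\tau}\|u(b)\|^2\le e^{-\delta_0\tau^{2m}L/4}\|u(a)\|^2+\|u\|^2_{\omega\times(a,b)},
\]
with $C_1$ independent of $C_0$. If also $C_0\ge8C_1/\delta_0$, then \eqref{choice} yields
\begin{equation}\label{step}
e^{-C_1\tau}\|u(b)\|^2-e^{-2C_1\tau}\|u(a)\|^2\le\|u\|^2_{\omega\times(a,b)} .
\end{equation}

We conclude with the telescoping argument of Miller \cite{Mi10}. Use \eqref{step} on the intervals $(2^{-k-1}T,2^{-k}T)$, $k\ge0$, and call $\tau_k$ the corresponding values of $\tau$. Then $\tau_k\to\infty$ and $\tau_{k+1}\le2\tau_k$. Summing over $k$ we obtain $e^{-C_1\tau_0}\|u(T)\|^2\le\|u\|^2_{\omega\times(0,T)}$. As $\Theta_m(T/2)\le2\Theta_m(T)$, this proves the theorem.
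\end{proof}

\section{Optimality of the cost}\label{s5}

In this section we also assume $(H2)$. After a translation, there is a cube $D=[-r,r]^N\subset\Omega\setminus\overline\omega$ with $r\sqrt N\le1$. Let $\tau$ be a large parameter. We define $T$, a function $H$ and a number $\beta$ as follows.
\begin{itemize}
\item If $m=2$, we put $a=1200\,\tau^3$ and
\[
T=\frac{\log\tau}{4a},\qquad H(t)=\tau^{1/2}e^{-at},\qquad\beta=\frac18 .
\]
Thus $\tau^{1/4}\le H\le\tau^{1/2}$ on $[0,T]$.
\item If $m\ge3$, we fix any $\beta\in(0,1)$ and put $T=\tau^{-3m/2-\beta}$ and $H=0$.
\end{itemize}
In both cases $\tau^{-2m}\le T\le1$ for large $\tau$, and every small $T$ arises in this way. Set
\[
Q=D\times[0,T],\qquad P=\partial_t+(-\Delta)^m,\qquad\Phi(x,t)=-\frac\tau2|x|^2+H(t).
\]
We shall build a real solution of $Pu=Vu$ in $Q$ whose size is $e^\Phi$ up to powers of $\tau$.

The construction depends on an integer $J$, which is fixed before letting $\tau\to\infty$. The constants implied by $\lesssim$ may depend on $J$ and on the order of differentiation, but not on $\tau$ or on points of $Q$. \emph{The exponents $p,p_1,p_2,\dots$ never depend on $J$.} The symbol $\partial^\alpha$ denotes derivatives in $(x,t)$, and $\nabla$ the gradient in $x$. Note that $|\nabla\Phi|+|\partial_t\Phi|\lesssim\tau^{2m}$ on $Q$.

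\subsection{Approximate solutions}

\begin{lemma}\label{packets}
For large $\tau$ and every $(y,s)\in Q$ there are $u_0,\dots,u_N\in C^\infty(Q)$ such that, for every $\alpha$,
\begin{equation}\label{packet-bounds}
|\partial^\alpha u_j|\lesssim\tau^{2m|\alpha|}e^\Phi,\qquad|\partial^\alpha Pu_j|\lesssim\tau^{2m(|\alpha|+1)-\beta J}e^\Phi\qquad\text{on }Q .
\end{equation}
Moreover, at the points of $Q$ within distance $\tau^{-2m}$ of $(y,s)$, the matrix $\mathcal M$ with columns $e^{-\Phi}(u_j,\nabla u_j)$, $0\le j\le N$, satisfies $|\det\mathcal M|\gtrsim1$.
\end{lemma}
\begin{proof}
Let $\mu=-|H'(s)|^{1/2}$, so that $|\mu|\lesssim\tau^{7/4}$. Since $N\ge2$, there is $\xi\in\R^N$ with $\xi\cdot y=0$ and $|\xi|^2=\tau^2|y|^2-\mu$. The vector $\zeta=-\tau y+i\xi$ satisfies $\zeta\cdot\zeta=\mu$ and $|\zeta|^2\le3\tau^2$, the dot product being bilinear. Put $\sigma=H''(s)^{-1/2}$ if $m=2$ and $\sigma=T$ if $m\ge3$. In both cases $\sigma^{-1}=o(\tau^{2m})$. Define
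\begin{gather*}
X=\sqrt\tau\,(x-y),\qquad S=\frac{t-s}\sigma,\\
E=\exp\big(\Phi(y,s)+\zeta\cdot(x-y)+H'(s)(t-s)\big).
\end{gather*}
Since $H'(s)+(-\mu)^m=0$, we have
\begin{equation}\label{conj}
\begin{split}
P(Ef)&=E\big(\partial_t+H'(s)+(-1)^m(\mu+2\zeta\cdot\nabla+\Delta)^m\big)f\\
&=\sigma^{-1}E\,(\partial_S+b\cdot\nabla_X+\mathcal R)f ,
\end{split}
\end{equation}
where $b$ and $\mathcal R$ are as follows. If $m\ge3$, then $b=0$ and $\mathcal R=(-1)^m\sigma(2\zeta\cdot\nabla+\Delta)^m$. If $m=2$, then
\[
b=4\sigma\sqrt\tau\,\mu\zeta,\qquad|b|^2=\frac{16\tau|\zeta|^2}a\le\frac1{25},\qquad\mathcal R=\sigma\big((2\zeta\cdot\nabla+\Delta)^2+2\mu\Delta\big).
\]
Written in the variable $X$, the operator $\mathcal R$ has constant coefficients of size $O(\sigma\tau^{3m/2})=O(\tau^{-\beta})$. For $m=2$ this uses $\sigma=a^{-1}H(s)^{-1/2}$ and $H(s)\ge\tau^{1/4}$.

Consider the entire functions $q_0=e^{-X\cdot X}$ and $q_j=X_je^{-X\cdot X}$, $1\le j\le N$, and let
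\[
f_j=\sum_{l=0}^J\frac{(-S)^l}{l!}(\mathcal R^lq_j)(X-Sb).
\]
Then
\begin{equation}\label{remainder}
(\partial_S+b\cdot\nabla_X+\mathcal R)f_j=\frac{(-S)^J}{J!}(\mathcal R^{J+1}q_j)(X-Sb).
\end{equation}
We set $u_j=\chi\big((X,S)/\log\tau\big)Ef_j$, where $\chi$ is smooth, equals $1$ on the unit ball and is supported in the ball of radius $2$.

By the definition of $E$,
\[
|E|e^{-\Phi}=\exp\Big(\tfrac12|X|^2-\big[H(t)-H(s)-H'(s)(t-s)\big]\Big).
\]
If $m=2$ and $|S|\le2\log\tau$, then $a|t-s|\le2\tau^{-1/8}\log\tau$, so the square bracket equals $(\frac12+o(1))S^2$. If $m\ge3$, it vanishes and $|S|\le1$ on $Q$. Furthermore,
\[
\big|e^{-(X-Sb)\cdot(X-Sb)}\big|=e^{-|X-S\Re b|^2+S^2|\Im b|^2}\le e^{-\frac34|X|^2+3|b|^2S^2}.
\]
Hence, in both cases, on the support of $u_j$ in $Q$,
\begin{equation}\label{gauss}
\big|E\,e^{-(X-Sb)\cdot(X-Sb)}\big|\lesssim e^{\Phi}e^{-(|X|^2+S^2)/4}.
\end{equation}
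Each derivative in $x$ or $t$ produces at most a factor $\tau^{2m}$ and a polynomial in $(X,S)$, and the latter is absorbed by the Gaussian in \eqref{gauss}. The terms in which $\chi$ is differentiated carry a factor $e^{-(\log\tau)^2/4}$, which is smaller than every power of $\tau$. So \eqref{packet-bounds} follows from \eqref{conj} and \eqref{remainder}.

Finally, within distance $\tau^{-2m}$ of $(y,s)$ we have $(X,S)=o(1)$. There $|E|e^{-\Phi}=1+o(1)$, and the matrix with columns $(f_j,\nabla_Xf_j)$ is the identity up to $o(1)$. Since $(u_j,\nabla u_j)=E(f_j,\zeta f_j+\sqrt\tau\nabla_Xf_j)$, we get $|\det\mathcal M|=\tau^{N/2}(1+o(1))$.
\end{proof}

Divide each edge of $Q$ into $\lceil3\tau^{2m}\rceil$ equal parts. This splits $Q$ into $O(\tau^{2m(N+1)})$ closed boxes $Q_i$ of diameter at most $\tau^{-2m}$. Let $\Sigma=\bigcup_i\partial Q_i$. This set has dimension $N$, whereas the vanishing of a real function together with its spatial gradient imposes $N+1$ conditions. The next lemma makes this count quantitative.

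\begin{lemma}\label{random}
There is $p>0$ such that, for large $\tau$, there exists a real $U\in C^\infty(Q)$ with
\begin{gather}
|\partial^\alpha U|\lesssim\tau^{p+2m|\alpha|}e^\Phi,\qquad|\partial^\alpha PU|\lesssim\tau^{p+2m|\alpha|-\beta J}e^\Phi\qquad\text{on }Q,\label{U1}\\
|U|+|\nabla U|\ge\tau^{-p}e^\Phi\qquad\text{on }\Sigma.\label{U2}
\end{gather}
\end{lemma}
\begin{proof}
Let $u_{ij}$, $0\le j\le N$, be the functions of Lemma \ref{packets} attached to the centre of $Q_i$. Set
\[
U=\Re\sum_{i,j}c_{ij}u_{ij},
\]
where the $c_{ij}$ are independent and uniformly distributed in the unit disc of $\C$. For every outcome, \eqref{U1} holds as soon as $p\ge2m(N+2)$. Likewise, the map $\Psi=e^{-\Phi}(U,\nabla U):Q\to\R^{N+1}$ has Lipschitz constant at most $\tau^{p_1}$ for some $p_1$.

Fix a point of some $Q_i$ and condition on all the coefficients except $c=(c_{i0},\dots,c_{iN})$. At that point, $\Psi$ is the sum of $\Re(\mathcal Mc)$ and a constant vector. By Lemma \ref{packets}, the random vector $\mathcal Mc$ has density $\lesssim1$ in $\C^{N+1}$ and length $\lesssim\tau^{2m}$. Its real part therefore has density $\lesssim\tau^{2m(N+1)}$. Hence, at each point of $Q$ and for $0<\varrho\le1$,
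\[
\mathbb P(|\Psi|\le2\varrho)\lesssim\tau^{2m(N+1)}\varrho^{N+1}.
\]
The set $\Sigma$ is a union of $O(\tau^{2m})$ hyperplane sections of $Q$. It thus contains a $\varrho\tau^{-p_1}$-net with $O(\tau^{2m+Np_1}\varrho^{-N})$ points. The probability that $|\Psi|\le2\varrho$ somewhere on this net is $\lesssim\tau^{2m(N+2)+Np_1}\varrho$. Take $\varrho=\tau^{-p}$ with $p=2m(N+2)+Np_1+1$. For large $\tau$ there is an outcome with $|\Psi|>2\varrho$ on the net, and then $|\Psi|\ge\varrho$ on $\Sigma$.
\end{proof}

\subsection{Exact solutions}

The quotient $PU/U$ need not be bounded, because $U$ has zeros. We remove this obstruction by a small change of $U$.

\begin{proposition}\label{exact}
Let $k\in\N$. If first $J$ and then $\tau$ are large enough, there are real functions $u,V\in C^\infty(Q)$ such that
\[
Pu=Vu,\qquad\|V\|_{C^k(Q)}\le\tau^{-k},\qquad|\partial^\alpha(u-U)|\le\tau^{-p-1}e^\Phi\quad(|\alpha|\le2m).
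\]
\end{proposition}
\begin{proof}
Call a smooth function $f$, depending on $\tau$ and $J$, \emph{moderate} if for each $\alpha$ we have $|\partial^\alpha f|\lesssim\tau^{p_\alpha}$ with $p_\alpha$ independent of $J$. Call it \emph{small} if $\tau^{\beta J}f$ is moderate. Both classes are stable under differentiation and under multiplication by moderate functions. The function $\Phi$ is moderate. By \eqref{U1}, $e^{-\Phi}U$ is moderate and $e^{-\Phi}PU$ is small.

\emph{Step 1: removing the error away from $\Sigma$.} By \eqref{U2} and the Lipschitz bound for $\Psi$, there is $p_2$ such that $|U|+|\nabla U|\ge\frac12\tau^{-p}e^\Phi$ on
\[
\Sigma'=\{(x,t)\in Q:{\rm dist}((x,t),\Sigma)<\tau^{-p_2}\}.
\]
Choose real functions $\chi_i$, moderate uniformly in $i$, compactly supported in the interior of $Q_i$, and equal to $1$ at the points of $Q_i$ whose distance from $\partial Q_i$ is at least $\frac12\tau^{-p_2}$. Using the semigroup on the whole of $\R^N$, define
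\[
w_i(t)=-\int_0^te^{-(t-t')(-\Delta)^m}(\chi_iPU)(t')\,dt',\qquad U_1=U+\sum_i\chi_iw_i .
\]
The kernel of this semigroup is real, and its $L^1$ norm does not depend on time. Since $\chi_iPU$ is smooth and compactly supported, $|\partial^\alpha w_i|\lesssim\sup|\partial^\alpha(\chi_iPU)|$ on $Q$. The oscillation of $\Phi$ on $Q_i$ is bounded, so $e^{-\Phi}(U_1-U)$ and $e^{-\Phi}PU_1$ are small. Moreover $Pw_i=-\chi_iPU$, so $PU_1$ vanishes in a neighbourhood of $Q\setminus\Sigma'$. For $J$ large we still have
\begin{equation}\label{nondeg}
|U_1|+|\nabla U_1|\ge\tfrac14\tau^{-p}e^\Phi\qquad\text{on }\Sigma'.
\end{equation}

\emph{Step 2: making the error divisible.} For a smooth function $\rho$, expand $P(\rho U_1^{2m})$ by Leibniz's rule. Each term contains an undifferentiated factor $U_1$, unless every one of the $2m$ factors $U_1$ receives exactly one spatial derivative. Therefore
\begin{equation}\label{leibniz}
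P(\rho U_1^{2m})=(-1)^m(2m)!\,\rho\,|\nabla U_1|^{2m}+U_1\mathcal B(\rho).
\end{equation}
Here $\mathcal B(\rho)$ is a fixed linear combination of products of one derivative of $\rho$ and $2m-1$ derivatives of $U_1$, derivatives of order zero included. Let
\[
\mathcal N=(2m)!\,|\nabla U_1|^{2m}+U_1^{2m},\qquad\rho=(-1)^{m+1}\frac{PU_1}{\mathcal N}\quad\text{on }\Sigma',
\]
and $\rho=0$ elsewhere. The function $e^{-2m\Phi}\mathcal N$ is moderate and, by \eqref{nondeg}, it is $\gtrsim\tau^{-2mp}$ on $\Sigma'$. Hence $\rho$ is smooth and $e^{(2m-1)\Phi}\rho$ is small. It follows that $\rho U_1^{2m-1}$ and $\mathcal B(\rho)$ are small. In particular $|\rho U_1^{2m-1}|\le1/2$ for $J$ and $\tau$ large. We set
\[
u=U_1\big(1+\rho U_1^{2m-1}\big),\qquad V=\frac{\mathcal B(\rho)-(-1)^m\rho U_1^{2m-1}}{1+\rho U_1^{2m-1}} .
\]
Since $PU_1+(-1)^m\rho\,\mathcal N=0$ on $Q$, identity \eqref{leibniz} gives $Pu=Vu$. Both $V$ and $e^{-\Phi}(u-U)$ are small, and the stated bounds follow by taking $J$ large.
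\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{lower}
Assume $(H1)$ and $(H2)$. Let $k\in\N$ and, if $m\ge3$, let $0<\nu<2/(3m)$. For every sufficiently small $T>0$ there is a real $V\in C^\infty(\overline\Omega\times[0,T])$, supported in $D\times[0,T]$, such that $\|V\|_{C^k}\le T^k$ and
\[
K(T,V)\ge\begin{cases}\exp\big(c\,\Theta_2(T)\big),&m=2,\\ \exp(T^{-\nu}),&m\ge3.\end{cases}
\]
The constant $c>0$ depends only on the size of the cube $D$.
\end{theorem}
\begin{proof}
Let $u$ and $V_0$ be given by Proposition \ref{exact} with $2mk+1$ in place of $k$. Fix real functions $\vartheta,\widetilde\vartheta\in C_c^\infty((-r,r)^N)$ with $\vartheta=1$ on $\frac12D$ and $\widetilde\vartheta=1$ on the support of $\vartheta$. Put $V=\widetilde\vartheta V_0$. Since $T\ge\tau^{-2m}$, we have $\|V\|_{C^k}\le T^k$ for large $\tau$. The function $\vartheta u$ takes values in $C_c^\infty(\Omega)\subset D(A)$, and
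\[
(\partial_t+A-V)(\vartheta u)=[(-\Delta)^m,\vartheta]u .
\]
On the support of the right-hand side, $\Phi\le-\tau r^2/8+\tau^{1/2}$. Let $v$ be the solution of \eqref{eq} with $v(0)=\vartheta u(0)$. By \eqref{U1}, \eqref{energy} and Duhamel's formula, for large $\tau$,
\[
\sup_{0\le t\le T}\|v(t)-\vartheta u(t)\|\le e^{-\tau r^2/10}.
\]
As $\vartheta=0$ on $\omega$, this gives $\|v\|_{\omega\times(0,T)}\le e^{-\tau r^2/10}$.

On the other hand, the point $(0,T)$ belongs to $\Sigma$. By \eqref{U2}, we have $|u|+|\nabla u|\ge\frac12\tau^{-p}e^{H(T)}$ at this point, while $|\nabla^2u|\lesssim\tau^{p+4m}e^{H(T)}$ on $D\times\{T\}$. Taylor's formula on the ball of radius $\tau^{-2p-4m-1}$ and the inequality $H\ge0$ show that $\|\vartheta u(T)\|\ge\tau^{-p_3}$ for some $p_3$. Consequently, for large $\tau$,
\[
K(T,V)\ge e^{\tau r^2/11}.
\]
If $m=2$, then $\tau^3=\log\tau/(4800\,T)$ and $\log(e/T)\le4\log\tau$, so $\tau\ge\Theta_2(T)/30$. If $m\ge3$, then $\tau=T^{-1/(3m/2+\beta)}$, and it suffices to choose $\beta$ with $1/(3m/2+\beta)>\nu$.
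\end{proof}

\begin{remark}
For $m\ge3$ and every $M>0$, Theorems \ref{upper} and \ref{lower} give
\[
\lim_{T\to0}\frac{\log\log\sup_{\|V\|_\infty\le M}K(T,V)}{\log(1/T)}=\frac2{3m}>\frac1{2m-1}.
\]
We do not know whether $T^{-2/(3m)}$ is the exact order of the logarithm of the cost in this case.
\end{remark}

\section{The biharmonic heat equation}\label{s6}

For $m=2$ the bounds of Theorems \ref{upper} and \ref{lower} match, and we obtain the following result.

\begin{theorem}\label{main}
Let $m=2$ and assume $(H1)$ and $(H2)$. There are $c,C>0$ such that, for every $M>0$ and all sufficiently small $T$ (depending on $M$),
\[
\exp\bigg(c\Big(\frac1T\log\frac1T\Big)^{1/3}\bigg)\le\sup_{\|V\|_\infty\le M}K(T,V)\le\exp\bigg(C\Big(\frac1T\log\frac1T\Big)^{1/3}\bigg).
\]
For each $k\in\N$, the same holds for small $T$ if the supremum is restricted to smooth real potentials with $\|V\|_{C^k}\le M$.
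\end{theorem}

The potential in Theorem \ref{lower} depends on $T$. The logarithm can also be seen on one fixed equation.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, for every $M>0$ there is a real $V\in L^\infty(\Omega\times(0,1))$ with $\|V\|_\infty\le M$ such that
\[
0<\limsup_{T\to0}\frac{\log K(T,V)}{\Theta_2(T)}<\infty .
\]
In particular, no bound $K(T,V)\le\exp(CT^{-1/3})$ holds for this potential.
\end{corollary}
\begin{proof}
We choose inductively small times $T_n$ decreasing to $0$. Given $T_n$, Theorem \ref{lower} provides a real potential $V_n$ with $|V_n|\le M$ and a corresponding solution $v_n$ such that
\begin{equation}\label{strict}
\|v_n(T_n)\|>\tfrac12e^{c\,\Theta_2(T_n)}\|v_n\|_{\omega\times(0,T_n)} .
\end{equation}
Suppose that $V_n$ is replaced on $(0,T_{n+1})$ by any other potential bounded by $M$, the initial datum being unchanged. By Duhamel's formula, the solution changes by $O(T_{n+1}\|v_n(0)\|)$ in $C([0,T_n];L^2(\Omega))$. We choose $T_{n+1}\le T_n/2$ so small that \eqref{strict} persists under every such change. Let $V=V_n$ for $T_{n+1}<t\le T_n$, and $V=0$ for $t>T_1$. Then $K(T_n,V)\ge\frac12e^{c\,\Theta_2(T_n)}$ for all $n$. The upper bound is Theorem \ref{upper}.
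\end{proof}

We end with some operators to which the results apply.

\begin{example}
\begin{enumerate}
\item Let $\mathcal V$ be a closed subspace of $H^m(\Omega)$ containing $H_0^m(\Omega)$. The operator associated with the form
\[
\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_\Omega\partial_x^\alpha u\,\overline{\partial_x^\alpha v}\,dx,\qquad u,v\in\mathcal V,
\]
satisfies $(H1)$, by interpolation of the intermediate derivatives. For $m=2$ and $\mathcal V=H_0^2(\Omega)$ it is the clamped bi-Laplacian. In this case $K(T,0)\le\exp(CT^{-1/3})$ by \cite{LRR,Mi10}, and Theorem \ref{main} shows that this bound is unstable under small smooth perturbations of order zero.

\item Let $\Delta_D$ be the Dirichlet Laplacian. By elliptic regularity, the form domain of $A=(-\Delta_D)^m$ embeds continuously in $H^m(\Omega)$, so $(H1)$ holds. For $m=2$ the boundary conditions are $u=\Delta u=0$, as in \cite{GK}.

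\item For $0\le\sigma_0<1$, the form
\[
\int_\Omega\big((1-\sigma_0)D^2u:\overline{D^2v}+\sigma_0\,\Delta u\,\overline{\Delta v}\big)\,dx
\]
on $H^2(\Omega)$, or on $H^2(\Omega)\cap H_0^1(\Omega)$, gives the free or the simply supported plate with Poisson ratio $\sigma_0$. Both operators satisfy $(H1)$.
\end{enumerate}
\end{example}

\end{document}
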